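# Exact limits of quantum information tapping for any number of users with lossy correlated inputs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A network must often deliver one weak optical signal to several users, and quantum noise limits the signal-to-noise ratio (SNR) that each can receive. A fiber optical parametric amplifier (FOPA) with entangled inputs beats the classical limit for two users. Here we determine all combinations of SNRs that $N$ users can obtain. We derive a matrix inequality obeyed by every source and every tap. For phase-insensitive Gaussian sources with arbitrary loss, excess noise and number of modes, beam splitters and FOPAs reach everything the inequality allows. We obtain the largest total transfer coefficient for every $N$, prove that twin beams with an intact idler are the best source of given photon number, and find in closed form the optimal trade-off between a trunk line and many side ports. That trade-off contains a three-user constraint which no bound on pairs of users implies. The work is theoretical.

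## Introduction

An optical tap is judged by its transfer coefficients $T_k$, the ratios of the output SNRs to the input SNR. A beam splitter acting on coherent light gives $T_1+T_2=1$. Squeezed light or phase-sensitive gain raises this sum for one chosen quadrature [1, 2]. Guo *et al.* [3] raised it with a phase-insensitive FOPA fed by twin beams. They measured $1.47\pm0.2$ and predicted $2-C^{-2}$ without loss, where $C=\mu^2+\nu^2$ and $\mu,\nu$ are the amplitude gains of the source. Later work predicted $1+\sqrt{1-C^{-2}}$ for two ports [4], predicted $1+2\nu/\mu$ for one quadrature at three ports [5], and considered further multiport layouts [6, 7] (see [8] for a review). Each of these studies evaluates a particular device.

General limits are known for related tasks. These include Gaussian cloning with prescribed gain [9, 10], perfect broadcasting of Fisher information [11], and joint estimation of two quadratures [12, 13]. Yamagata bounded joint estimation with a one-parameter family of Fisher informations [14]. Yamaguchi and Tajima recently showed that this family decides whether one given Gaussian shift model can be converted into another [15], and that it determines the Holevo bound [16]. In a tap, however, only the quality of each separate output is prescribed. The gains and correlations are free, the outputs need not be Gaussian, and each user may decide afterwards what to measure.

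In this paper, we solve the tapping problem for Gaussian sources and any number of users. The main result is the necessary and sufficient condition in Eq. (5). It shows that the ideal two-port values of Refs. [3, 4] are two optimal points of a much larger region. It also leads to taps that strictly outperform the two-output FOPA when the signal is lossy, and it covers the multimode inputs left open in Ref. [3].

## Theoretical Principle

A sample writes a weak signal $\alpha=\alpha_1+i\alpha_2$ on a probe, for example by modulating the amplitude and phase of a bright carrier. Let $\rho_\alpha$ be the state of everything that reaches the tap, including the idler. A tap is any quantum channel that is independent of $\alpha$ and has $N$ outputs. It may contain non-Gaussian ancillas, detectors and feed-forward, and an output may include a classical record.

User $k$ measures an observable $O$ on output $k$. The best small-signal SNR for $\alpha_j$ is

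$$R_k^{(j)}=\sup_O\frac{(\partial_j\langle O\rangle)^2}{4\langle\Delta O^2\rangle}=\sup_O\big[\partial_j\langle O\rangle-\langle O^2\rangle\big],\tag{1}$$

evaluated at $\alpha=0$. The second form follows by optimizing the scale and offset of $O$. This quantity is a quarter of the quantum Fisher information and equals 1 for the coherent state $|\alpha\rangle$. Suprema run over bounded operators, with field operators understood as their mean-square limits.

The tap does not know which quadrature will be read, so we define $R_k=(R_k^{(1)}+R_k^{(2)})/2$ and $T_k=R_k/R_{in}$. Here $R_{in}$ is the same average for $\rho_\alpha$, assumed finite and nonzero. These definitions agree with the theory of Ref. [3]. A list $(R_1,\dots,R_N)$ is *attainable* if, for every $\epsilon>0$, some tap gives each user at least $R_k-\epsilon$.

We describe the source by one function. With $\partial_\alpha=(\partial_1-i\partial_2)/2$ and $-1<\beta<1$, let

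$$Q_\beta(Z)=(1+\beta)\langle ZZ^\dagger\rangle+(1-\beta)\langle Z^\dagger Z\rangle,\qquad F(\beta)=\sup_Z\big[2\,\mathrm{Re}\,\partial_\alpha\langle Z\rangle-Q_\beta(Z)\big],\tag{2}$$

where $Z$ is any input operator. Equivalently, $F=\sup_Z|\partial_\alpha\langle Z\rangle|^2/Q_\beta(Z)$. This is one component of the Fisher information family of Ref. [14]. It is convex, being a supremum of affine functions of $\beta$.

Writing $Z=(O_1+iO_2)/2$ and using Eq. (1) gives $F(0)=R_{in}$. Likewise, $R_k$ is the supremum of $2\,\mathrm{Re}\,\partial_\alpha\langle Z_k\rangle-Q_0(Z_k)$ over operators $Z_k$ on output $k$.

In the Heisenberg picture, the tap is a unital completely positive map $\Lambda$. It obeys the Kadison–Schwarz inequality $\Lambda(WW^\dagger)\ge\Lambda(W)\Lambda(W)^\dagger$. Therefore, for any operator $W$ on the joint output and any complex number $s$,

$$2\,\mathrm{Re}\big(s^*\partial_\alpha\langle W\rangle\big)-Q_\beta(W)\le|s|^2F(\beta).\tag{3}$$

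Now let $Y$ be a Hermitian $N\times N$ matrix with zero diagonal and $\|Y\|<1$. We call such a matrix *admissible*, and denote its eigenvalues and orthonormal eigenvectors by $\beta_j$ and $y_j$. For any $u\in\mathbb C^N$, put $W_j=\sum_k y_{jk}^*u_kZ_k$ and $s_j=y_j^\dagger u$. Completeness of the eigenvectors gives

$$\begin{aligned}\sum_j s_j^*W_j&=\sum_k|u_k|^2Z_k,\\ \sum_jQ_{\beta_j}(W_j)&=\sum_k|u_k|^2Q_0(Z_k)+\sum_{k,l}Y_{lk}u_ku_l^*\langle[Z_k,Z_l^\dagger]\rangle.\end{aligned}\tag{4}$$

The last sum vanishes, because operators of different users commute and $Y_{kk}=0$. We add Eq. (3) over $j$ and optimize each $Z_k$, obtaining $\sum_k|u_k|^2R_k\le\sum_j|s_j|^2F(\beta_j)$. With $F(Y)=\sum_jF(\beta_j)y_jy_j^\dagger$, this is the matrix inequality

$$\boxed{\ \mathrm{diag}(R_1,\dots,R_N)\le F(Y)\quad\text{for every admissible }Y.\ }\tag{5}$$

*Equation (5) holds for every source and every tap.*

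Next we evaluate $F$ for parametric sources with finitely many modes. Collect the signal annihilation operators and the idler creation operators in a column $A$. Then $[A_m,A_n^\dagger]=\Omega_{mn}$, where $\Omega$ is diagonal with entries $\pm1$. A *phase-insensitive Gaussian source* is a Gaussian state which, after removal of the carrier, has

$$\langle A\rangle=\alpha d,\qquad\langle\Delta A_m\Delta A_n\rangle=0,\qquad\langle\{\Delta A_m,\Delta A_n^\dagger\}\rangle=V_{mn},$$

with $V$ independent of $\alpha$. Necessarily $V>0$ and $V\pm\Omega\ge0$. Loss, thermal noise and mode mismatch preserve this form.

For $Z=z^\dagger A$ we have $\partial_\alpha\langle Z\rangle=z^\dagger d$ and $Q_\beta=z^\dagger(V+\beta\Omega)z$. Other operators do no better (see Methods), so

$$F(\beta)=d^\dagger(V+\beta\Omega)^{-1}d.\tag{6}$$

In Methods we prove the converse of Eq. (5). *For a phase-insensitive Gaussian source, every list satisfying Eq. (5) is attainable with passive optics, FOPAs and vacuum ancillas. Each user receives one mode and obtains the stated SNR in any quadrature by homodyne detection.*

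For one signal mode and one idler mode, write $V=\begin{pmatrix}v_s&v_c\\v_c&v_i\end{pmatrix}$ with $v_c\ge0$, and $d=(\sqrt{\eta_s},0)^T$. Then

$$\frac{\eta_s}{F(\beta)}=v_s+\beta-\frac{v_c^2}{v_i-\beta}.\tag{7}$$

Twin beams with $n=\nu^2$ photons each have $C=2n+1$. After transmissions $\eta_s$ and $\eta_i$, they have $v_{s,i}=1+2n\eta_{s,i}$ and $v_c=2\mu\nu\sqrt{\eta_s\eta_i}$.

## Results

**Largest total transfer coefficient**

For $N\ge2$, take all off-diagonal entries of $Y$ equal to $\beta/(N-1)$, and take $u=(1,\dots,1)^T$. Then $Yu=\beta u$, and Eq. (5) gives

$$\sum_kR_k\le NR_*,\qquad R_*=\inf_\beta F(\beta).\tag{8}$$

We now construct a tap that reaches this bound for a phase-insensitive Gaussian source. Let $\beta_*\in[-1,1]$ minimize Eq. (6), and put

$$z=(V+\beta_*\Omega)^{-1}d/R_*,\qquad\omega=z^\dagger\Omega z.$$

If the matrix is singular, $z$ is the limit as $\beta\to\beta_*$. Diagonalizing $V^{-1/2}\Omega V^{-1/2}$ shows that this limit exists, because $F(\beta_*)$ is finite.

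We have $z^\dagger d=1$, $z^\dagger Vz+\beta_*\omega=1/R_*$ and $F'(\beta_*)=-R_*^2\omega$. Thus $\omega=0$ at an interior minimum, and $\beta_*\omega\ge0$ at an endpoint. In both cases $z^\dagger Vz+|\omega|=1/R_*$.

The operator $z^\dagger A$ has the form $pb_s-qb_i^\dagger$, where $b_s$ and $b_i$ are single signal and idler modes, $p,q\ge0$, and $p^2-q^2=\omega$. Send these two modes into a FOPA with amplitude gains $\mu_2,\nu_2$:

- For $\omega>0$, set $\nu_2/\mu_2=q/p$ and keep the signal output.
- For $\omega<0$, set $\nu_2/\mu_2=p/q$ and keep the idler output.
- For $\omega=0$, take the high-gain limit of either choice.

For $\omega\ne0$ the retained mode is $z^\dagger A/\sqrt{|\omega|}$ or its adjoint. Pass it through an ordinary quantum-limited amplifier of power gain $G$ and a balanced $1\times N$ coupler. Referred to that mode, these add $1-1/G$ and $(N-1)/G$ units of vacuum noise. Hence

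$$\frac1{R_k}=\frac1{R_*}+\frac{(N-2)|\omega|}{G}.\tag{9}$$

For two users the second amplifier is unnecessary. Letting $G\to\infty$ for larger $N$, we obtain

$$\sup_{\text{all taps}}\ \sum_{k=1}^NT_k=N\,\frac{R_*}{F(0)}\qquad(N\ge2).\tag{10}$$

Dividing a strongly amplified output is a known idea [7, 8]. The construction above identifies the modes and the gain that make it optimal.

For one mode pair, Eq. (7) is largest at $\beta=v_i-v_c$, clipped to $[-1,1]$. Therefore

$$\frac{\eta_s}{R_*}=\begin{cases}v_s+v_i-2v_c,&|v_i-v_c|\le1,\\[2pt] v_s\pm1-\dfrac{v_c^2}{v_i\mp1},&\pm(v_i-v_c)>1.\end{cases}\tag{11}$$

Without loss, $F=(C-\beta)/(1-\beta^2)$, and Eq. (10) becomes

$$\sup\sum_kT_k=\frac N2\Big(1+\sqrt{1-C^{-2}}\Big).\tag{12}$$

A pulsed source has independent Schmidt pairs with different values $C_j$. If the signal occupies them with weights $p_j$, Eq. (6) gives $F=\sum_jp_jF_j$. Without loss, a multimode source therefore has exactly the attainable region of a single pair with $C=\sum_jp_jC_j$.

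**Best source**

We next optimize the source. Let the probe mode $a$ be in any joint state with an ancilla that reaches the tap intact. After subtracting the mean field, we require only $\langle a^\dagger a\rangle\le n$. The probe crosses the sample and a phase-insensitive link,

$$a_s=\sqrt\eta\,(a+\alpha)+\sqrt l\,e+\sqrt m\,f^\dagger,\qquad\eta+l-m=1,\tag{13}$$

where $e$ and $f$ are vacuum modes. This describes loss, gain and thermal noise.

We adapt the purification method of Ref. [17]. The same $\rho_\alpha$ results from displacing $(a,e,f^\dagger)$ by $(x_1,x_2,x_3)\alpha$ for any real $x_j$ with

$$\sqrt\eta\,x_1+\sqrt l\,x_2+\sqrt m\,x_3=\sqrt\eta.$$

This displacement is $\exp(\alpha g^\dagger-\alpha^*g)$ with $g=x_1a+x_2e-x_3f^\dagger$. Consequently $\partial_\alpha\langle Z\rangle=\langle Zg^\dagger\rangle-\langle g^\dagger Z\rangle$, and

$$|\partial_\alpha\langle Z\rangle|\le\sqrt{\langle ZZ^\dagger\rangle\langle gg^\dagger\rangle}+\sqrt{\langle Z^\dagger Z\rangle\langle g^\dagger g\rangle}.$$

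A second use of the Cauchy–Schwarz inequality gives

$$F(\beta)\le\frac{\langle gg^\dagger\rangle}{1+\beta}+\frac{\langle g^\dagger g\rangle}{1-\beta}\le x_1^2\frac{C-\beta}{1-\beta^2}+\frac{x_2^2}{1+\beta}+\frac{x_3^2}{1-\beta},\tag{14}$$

with $C=2n+1$. Minimizing over the $x_j$ yields $F\le F_n$, where

$$\frac{\eta}{F_n(\beta)}=\eta\frac{1-\beta^2}{C-\beta}+l(1+\beta)+m(1-\beta).\tag{15}$$

Twin beams sent through this link have $v_s=\eta C+l+m$, $v_i=C$ and $v_c^2=\eta(C^2-1)$. Substitution in Eq. (7) gives exactly $F_n$. Since $F(Y)\le F_n(Y)$, and Eq. (5) is sufficient for twin beams, we conclude: *every list of SNRs attainable with any source of at most $n$ photons, Gaussian or not, is attainable with twin beams of $n$ photons.*

For pure loss, $l=1-\eta$ and $m=0$. Equation (11) then gives the largest SNR that two or more users can all receive, over all sources and taps:

$$R_*=\begin{cases}\dfrac{\eta}{2(\sqrt{n+1}-\sqrt{\eta n})^2},&n\le\dfrac{\eta}{1-\eta},\\[10pt]\dfrac{\eta}{2(1-\eta)},&n\ge\dfrac{\eta}{1-\eta}.\end{cases}\tag{16}$$

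In particular, two users can both exceed the SNR of a lossless coherent probe, for some $n$, if and only if $\eta>2/3$.

**Trunk line with many side ports**

A tap often has to preserve a trunk line, which we label 0, while serving side users. We keep the pure-loss link and suppose that at least two side users each require an SNR of $R\le R_*$. Apply Eq. (5) to the trunk and two of them, with

$$Y=t\begin{pmatrix}0&w&w\\w&0&\beta-1\\w&\beta-1&0\end{pmatrix},\qquad u=\begin{pmatrix}1\\w\\w\end{pmatrix},\qquad w=\sqrt{\beta/2},\tag{17}$$

where $0\le\beta<1$ and $0<t<1$. The eigenvalues are $t\beta$, $t(1-\beta)$ and $-t$, and $u$ belongs to the first. Letting $t\to1$ gives

$$R_0+\beta R\le(1+\beta)F_n(\beta)=\eta+\frac{2n\eta^2}{B-\beta},\qquad B=1+2n(1-\eta).\tag{18}$$

The best choice is $\beta=B-\eta\sqrt{2n/R}$, clipped to $[0,1]$. Define $R_a=2n\eta^2/B^2$ and $R_b=\eta^2/[2n(1-\eta)^2]$, where $R_b$ may be infinite. Then

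$$R_0\le\begin{cases}\eta C/B,&R\le R_a,\\[2pt]\eta+2\eta\sqrt{2nR}-BR,&R_a\le R\le\min(R_b,R_*),\\[2pt]\eta/(1-\eta)-R,&R_b\le R\le R_*.\end{cases}\tag{19}$$

The last range occurs only for $n\ge\eta/(1-\eta)$.

The following device reaches this bound. It is an entanglement-assisted version of the partial measurement schemes of Ref. [18]. Write the twin beams as $a=\mu a_0+\nu c_0^\dagger$ and $a_i^\dagger=\nu a_0+\mu c_0^\dagger$, with $a_0$ and $c_0$ in vacuum. A beam splitter divides the received signal into modes $b$ and $b'$, which carry fractions $\gamma$ and $\eta-\gamma$ of the original probe.

The operator $Z=b-a_i^\dagger$ commutes with its adjoint. Both its quadratures can therefore be measured, for example after a high-gain FOPA, and the record is copied to every user. The only creation operator in $Z$ is $c_0^\dagger$, with coefficient $-h$, where $h=\mu-\nu\sqrt\gamma$. Thus $Q_0(Z)=2h^2$, and each side user obtains $R=\gamma/(2h^2)$.

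The trunk also receives $b'$, and forms

$$b''=b'+\frac{\nu\sqrt{\eta-\gamma}}{h}\,Z.$$

The $c_0^\dagger$ term cancels and $[b'',b''^\dagger]=1$, so $b''$ has vacuum noise. It is uncorrelated with $Z$, because it commutes with $Z^\dagger$ and its fluctuating part annihilates the vacuum. Its mean is $\alpha\mu\sqrt{\eta-\gamma}/h$. The SNRs of the two readings add. Using $\mu/h=1+\nu\sqrt{2R}$, we find

$$R_0=R+\frac{(\eta-\gamma)\mu^2}{h^2}=R+\eta\big(1+\nu\sqrt{2R}\big)^2-2\mu^2R.\tag{20}$$

This is the middle line of Eq. (19).

As $\gamma$ goes from 0 to $\eta$, $R$ rises from 0 to $\eta/[2(\mu-\nu\sqrt\eta)^2]$. This value equals $R_*$ if $n\le\eta/(1-\eta)$, and is at least $R_b$ otherwise. The whole middle range is therefore covered. The first range is served by the point $R=R_a$. The third is reached by time sharing between the point $R=R_b$ and the tap of Eq. (9), with the choice announced to the users. *Equation (19) is thus the exact trade-off over all sources and taps, for any number of side users from two upward.*

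**Unequal demands on the quadratures**

The method also covers squeezed sources and users who value the quadratures differently. Take any Gaussian source with quadrature vector $\xi$ and $\langle\xi\xi^T\rangle=\Gamma+i\Sigma$, where $\Gamma$ is the covariance matrix and $2i\Sigma$ is the commutator matrix.

Give each user any finite list of demands. Demand $i$ concerns a real signal $\theta_i$ that shifts $\langle\xi\rangle$ by $2\theta_id_i$, and its SNR $R_i$ is defined by Eq. (1). As shown in Methods, *the list $(R_i)$ is attainable if and only if*

$$\sum_iu_i^2R_i\le\mathbf d^T(I\otimes\Gamma+J\otimes\Sigma)^{-1}\mathbf d,\qquad\mathbf d=\bigoplus_iu_id_i,\tag{21}$$

*for all real $u$ and all real antisymmetric $J$ such that $\|J\|<1$ and $J_{ij}=0$ whenever demands $i$ and $j$ belong to the same user.*

## Discussion

We first compare with the lossless two-port taps. For $N=2$, Eq. (5) implies $(F_+-R_1)(F_+-R_2)\ge F_-^2$, where $F_\pm=[F(\beta)\pm F(-\beta)]/2$. Setting $R_1=C$ and letting $\beta\to0$ gives $T_2\le1-C^{-2}$. The operating point of Ref. [3] is therefore optimal when one output must be noiseless, although it does not maximize the sum. The high-gain value quoted in Ref. [4] equals Eq. (12) at $N=2$, so no tap exceeds it for this source.

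For two users, or for equal shares, the upper bounds also follow from joint-estimation limits [12–14] by letting two users read different quadratures. The full region cannot be obtained in that way. Consider

$$(T_0,T_1,T_2)=(1,\ 1-C^{-2},\ 1-C^{-2}),\qquad C>1.$$

Every pair in this list is attainable, by Ref. [3] and Eq. (12). Yet Eq. (19) with $\eta=1$ shows that a noiseless trunk leaves two equal side users only $1-C^{-1}$ each. Any further side users can then be served at that level at no cost.

Signal loss makes the two-output FOPA of Refs. [3, 4] strictly suboptimal for equal shares when $n>\eta/(1-\eta)$ and the idler is intact. Its idler output has

$$\frac{\eta}{R}=\frac BC+C\left(\frac{\mu_2}{\nu_2}-\frac{2\mu\nu\sqrt\eta}{C}\right)^2,$$

so $R\le\eta/[2(\mu-\nu\sqrt\eta)^2]$ at every gain. For fixed $\eta<1$ this tends to zero as the source gain grows, whereas the tap of Eq. (9) keeps $\eta/[2(1-\eta)]$ for all users.

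As an example, take the source gain $\mu^2=6$ and transmission $0.68$ quoted in Ref. [3], and apply the loss to the signal only. The two-output FOPA gives its weaker user at most $R=0.93$, below the SNR of a lossless coherent probe. The optimal tap gives $R=1.06$ to any number of users. Alternatively, it gives the trunk $1.20$ while every side user keeps $0.93$. With the same loss on both beams, Eq. (11) allows $\sum_kT_k\approx0.98N$.

The classical benchmark also depends on $N$. Coherent light has $C=1$, so its limit is $\sum_kT_k=N/2$. This refers to the best possible reading of the input, and an input SNR measured with detection loss inflates the ratios. That may explain why the noise figures reported in Ref. [3] for a shot-noise input already correspond to a sum of $1.23$. If all users want the same known quadrature, as in Ref. [5], ideal homodyne detection and copying give $T_k=1$ to everyone.

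Our results have three limitations. Some boundary points require unlimited gain or ideal detection. The optimality of twin beams assumes an intact ancilla, although Eqs. (5)–(11) allow idler loss. For a fixed non-Gaussian source, we prove only the necessity of Eq. (5).

## Conclusions

We have determined the complete set of transfer coefficients that a quantum information tap can deliver from a Gaussian source to any number of users. For phase-insensitive sources, loss, excess noise and mode structure enter through the single function $F(\beta)$, and networks of beam splitters and FOPAs are optimal among all quantum operations. The largest total coefficient, the best source and the trunk-line trade-off all have explicit forms. The corresponding taps remain to be tested experimentally.

## Methods

**Linear part of an operator**

Let $\rho$ be a zero-mean Gaussian state and $Z$ a bounded operator. Since $\Sigma$ is invertible, there is a linear combination $L$ of the quadratures such that $Z'=Z-L$ satisfies $\langle[Z',\xi]\rangle=0$. The operator $L$ depends linearly on $Z$ and is Hermitian if $Z$ is. Displacements are generated by quadratures, so $\langle Z'\rangle$ has zero derivative with respect to every signal.

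In the Wigner representation, $\{\xi,\rho\}$ corresponds to $2\xi\mathcal W$ and $[\xi,\rho]$ to $2i\Sigma\nabla\mathcal W$. A Gaussian Wigner function satisfies $\xi\mathcal W=-\Gamma\nabla\mathcal W$. The anticommutators are therefore linear combinations of the commutators, and $\langle\{Z',\xi\}\rangle=0$ as well. Hence $\langle Z'\xi\rangle=\langle\xi Z'\rangle=0$. Replacing $Z$ by $L$ thus preserves the signal and cannot increase $\langle ZZ^\dagger\rangle$ or $\langle Z^\dagger Z\rangle$. This is the Gaussian reduction familiar from estimation theory [12].

For a phase-insensitive source, write $L=z^\dagger A+A^\dagger z'$. The second term contributes nothing to $\partial_\alpha\langle L\rangle$ and is uncorrelated with the first. Dropping it cannot increase $Q_\beta$, which proves Eq. (6).

**Attainability of Eq. (5)**

Let $\mathcal D$ be the set of triples $(M,H_+,H_-)$, where $M$ is a complex matrix with $N$ rows and $H_\pm$ are Hermitian matrices with

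$$H_\pm\ge\tfrac12M(V\pm\Omega)M^\dagger.\tag{22}$$

This set is convex because $V\pm\Omega\ge0$. Define

$$r_k=2\,\mathrm{Re}(Md)_k-(H_++H_-)_{kk},$$

which is at most $F(0)$, and let $\Delta$ be the off-diagonal part of $H_+-H_-$.

First we show that every triple with $\Delta=0$ describes a tap. Write the difference between the two sides of Eq. (22) as $K_\pm K_\pm^\dagger$. With columns $e,f$ of new vacuum modes, put

$$Z_k=(MA)_k+\sum_j(K_+)_{kj}e_j+\sum_j(K_-)_{kj}f_j^\dagger.\tag{23}$$

At $\alpha=0$ we have $\langle Z_kZ_l^\dagger\rangle=(H_+)_{kl}$ and $\langle Z_l^\dagger Z_k\rangle=(H_-)_{kl}$. Thus $[Z_k,Z_l^\dagger]=\lambda_k\delta_{kl}$, and also $[Z_k,Z_l]=0$. Adding a small $\epsilon I$ to $H_+$ makes every $\lambda_k$ nonzero and lowers each $r_k$ by $\epsilon$.

The coefficient rows of $Z_k/\sqrt{|\lambda_k|}$ are then orthonormal for the indefinite commutator form, and can be completed to a matrix that preserves this form. By the Cartan decomposition, such a matrix is a passive network, followed by parallel two-mode amplifiers, followed by another passive network (compare [19]). Output $k$ is $Z_k/\sqrt{|\lambda_k|}$ or its adjoint. Homodyne detection of any quadrature gives

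$$\frac{|(Md)_k|^2}{(H_++H_-)_{kk}}\ge r_k.$$

Second we show that these taps exhaust Eq. (5). Let $\mathcal K$ be the closure of the set of vectors lying componentwise below some $r$ with $\Delta=0$. It is convex and bounded above. A point outside $\mathcal K$ is separated from it by nonnegative weights, which can be perturbed to positive weights $u_k^2$. It therefore suffices to prove that Eq. (5) implies $\sum_ku_k^2R_k\le P(0)$, where $P(\Delta)$ is the supremum of $\sum_ku_k^2r_k$ over $\mathcal D$ at fixed $\Delta$.

Every $\Delta$ occurs, because any Hermitian matrix is a difference of positive ones. Hence $P$ is finite and concave, and has a supergradient at 0. With $U=\mathrm{diag}(u)$, write this supergradient as $UY_0U$, where $Y_0$ is Hermitian with zero diagonal. The convex function

$$\begin{aligned}\Phi(Y)&=\sup_\Delta\big[P(\Delta)-\mathrm{tr}(UYU\Delta)\big]\\&=\sup_{\mathcal D}\Big\{2\,\mathrm{Re}\,u^\dagger UMd-\mathrm{tr}[(I+Y)UH_+U]-\mathrm{tr}[(I-Y)UH_-U]\Big\}\end{aligned}\tag{24}$$

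then satisfies $\Phi(Y_0)=P(0)$.

If $\|Y\|>1$, enlarging $H_+$ or $H_-$ makes $\Phi$ infinite. Thus $\|Y_0\|\le1$. If $\|Y\|<1$, equality in Eq. (22) is optimal. In terms of the independent variables $z_j^\dagger=y_j^\dagger UM$, Eq. (24) then reads

$$\Phi(Y)=\sum_j\sup_{z_j}\big[2\,\mathrm{Re}(s_j^*z_j^\dagger d)-z_j^\dagger(V+\beta_j\Omega)z_j\big]=u^\dagger F(Y)u.$$

For $0<t<1$, the matrix $tY_0$ is admissible. Equation (5) and convexity give

$$\sum_ku_k^2R_k\le\Phi(tY_0)\le tP(0)+(1-t)\Phi(0).$$

Letting $t\to1$ completes the proof.

**Derivation of Eq. (21)**

Let $O_i$ be the observable used for demand $i$, and put $H_{ij}=\langle O_iO_j\rangle$. Let $m_i^T\xi$ be the linear part of $\Lambda(O_i)$, and let $M$ be the real matrix with rows $m_i^T$. The Kadison–Schwarz inequality and the linear reduction, applied to complex combinations of the $O_i$, give

$$H\ge M(\Gamma+i\Sigma)M^T,\qquad r_i\equiv\partial_{\theta_i}\langle O_i\rangle-\langle O_i^2\rangle=2m_i^Td_i-H_{ii}.\tag{25}$$

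Moreover, $\mathrm{Im}\,H_{ij}=0$ when $i$ and $j$ belong to different users.

Conversely, take any $(M,H)$ with these properties. Write $H-M(\Gamma+i\Sigma)M^T=KK^\dagger$, and set

$$X_i=m_i^T\xi+\sum_j(K_{ij}e_j+K_{ij}^*e_j^\dagger).$$

Then $\langle X_iX_j\rangle=H_{ij}$, so operators of different users commute. The span of each user's operators splits into canonical pairs and a remainder that commutes with all the $X_i$. A Gaussian unitary routes the canonical pairs to their users. The remainders are measured by homodyne detection, and the results are sent along. Each user can then read any one of their $X_i$, with SNR at least $r_i$.

The attainable region is thus the closure of the convex set of lists below such $r$. Let $\Delta$ now consist of the entries $\mathrm{Im}\,H_{ij}$ between different users. These can again take any value, and their multiplier is a real antisymmetric $J$ with the stated zeros. In place of Eq. (24) we have

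$$\Phi(J)=\sup\Big\{2\sum_iu_i^2m_i^Td_i-\mathrm{tr}[(I+iJ)UHU]\Big\},$$

with the supremum over all $(M,H)$ satisfying the inequality in Eq. (25).

This is infinite for $\|J\|>1$. For $\|J\|<1$, the smallest $H$ is optimal, and with $\mathbf m=\bigoplus_iu_im_i$ the expression in braces becomes

$$2\mathbf m^T\mathbf d-\mathbf m^T(I\otimes\Gamma+J\otimes\Sigma)\mathbf m.$$

Its maximum is the right side of Eq. (21). Necessity follows because $\sum_iu_i^2r_i\le\Phi(J)$ whenever $\Delta=0$. Sufficiency follows from the supergradient argument above, with $tJ_0$ in place of $tY_0$.
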